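\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\sgn{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Billiard Algebra of Pencils of Quadrics as Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
According to Dragovi\'c and Radnovi\'c, the lines touching $d-1$ given
confocal quadrics in $\mathbf E^d$ form an Abelian group, {\em the
billiard algebra}, and $d-1$ billiard reflections suffice to pass from
any one of them to any other. We prove both assertions by linear
algebra. The bound comes from a root of one determinant, and the group
law from factoring two quadratic forms. No divisors, Jacobians or
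general position arguments are used. We also determine how the
statements have to be read. The addition rule requires the lines to be
oriented or marked. The $d-1$ reflections can be chosen real for
$d\le6$, but for $d=7$ complex quadrics are sometimes unavoidable.
\end{abstract}

\tableofcontents

\section{Introduction}

The chord construction makes a plane cubic into a group without any
mention of elliptic integrals. Dragovi\'c and Radnovi\'c \cite{DR}
found a counterpart in genus $d-1$, where billiard reflections take
the place of chords. Their main theorem concerns the set $\mathcal A$
of lines in $\mathbf E^d$ that touch $d-1$ fixed confocal quadrics,
and has two parts: {\it at most $d-1$ reflections at quadrics of the
family lead from any line of $\mathcal A$ to any other}, and {\it
composing reflections makes $\mathcal A$ an Abelian group}. The aim of
this paper is a short, self-contained proof of both parts (Theorems
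\ref{th:reach}--\ref{th:lines}).

\smallskip

In \cite{DR}, the lines are lifted to linear subspaces of an
intersection of two quadrics by results of Kn\"orrer \cite{Kn}, and
the first part is then taken from Tyurin \cite{Tyu}. The second is
obtained from a semigroup of trajectories with two equivalence
relations, and rests on Donagi's analogue of the Riemann--Roch theorem
\cite{Don}. For the subspaces themselves, whose study goes back to
Reid \cite{Re}, the most direct construction of the group known to us
is Wang's \cite{Wa}. It imports its two essential steps from
\cite{Don}: the existence of a divisor connecting two subspaces, and a
commutation relation, which is taken in general position and then
extended.

\smallskip

Here each of these two steps is proved in one paragraph, for all
positions at once (Lemmata \ref{lem:descent} and \ref{lem:drt}), and
the passage to billiards is a direct computation. The only result we
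quote is the textbook description of the two rulings of a quadric. The
rulings of the pencil serve only as an index set: we never use that
they form a curve, or that the subspaces form a variety. In
particular, the Reid--Donagi identification of the group with a
Jacobian is neither used nor reproved.

\smallskip

The ingredients are classical, and our contribution is to show how few
of them are needed. The pencil (\ref{eq:pencil}) is Kn\"orrer's, the
involutions $\sigma_P$ are Donagi's, and their billiard meaning was
pointed out in \cite{DR}. Lemma \ref{lem:descent} corresponds to the
existence part of \cite[Lemma 2.6]{Don}. Its proof imitates the
induction in the Cartan--Dieudonn\'e theorem, with a determinant
which, as we recall, Reid already used for general pairs of subspaces.
Lemma \ref{lem:drt} is a form of the Double Reflection Theorem
\cite{CCS}, and the span considered in its proof is Donagi's. The use
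of a transitive commutative action and of a subspace fixed by one
involution follows \cite{Wa}, where the interpolation formula for such
a subspace is attributed to Elkies.

\smallskip

Two points left implicit in \cite{DR} are necessary for the theorem to
be true. First, the reflecting quadrics must be taken from the full
complex family. We show that the bound $d-1$ for real reflections
holds when $d\le6$ and {\it fails} when $d=7$; we have not found these
two facts in the literature. Second, the addition rule of \cite{DR}
applies to lines carrying a finite marking, and not to bare lines
(Remark \ref{rem:bare}). We deduce from it a group law on oriented
lines, and then one on $\mathcal A$ itself.

\smallskip

Section \ref{sec:prelim} introduces marked lines. Section
\ref{sec:main} contains the proof of the main theorem. Section
\ref{sec:real}, on real reflections, is a supplement on which that
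proof does not depend. A few comments are collected in Section
\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Confocal Quadrics and Billiard Reflections}\label{sec:confocal}

Let $d\ge2$, $g=d-1$, and let $a_1,\dots,a_d,\alpha_1,\dots,\alpha_g$
be distinct real numbers. This is the non-degenerate case, in which
the curve of \cite{DR} has genus $d-1$. Consider the confocal family
$$
\mathcal Q_\lambda\ :\
\frac{x_1^2}{a_1-\lambda}+\dots+\frac{x_d^2}{a_d-\lambda}=1,
\qquad\lambda\in\mathbf C\cup\{\infty\}.
$$
Denote by $\mathcal A$ the set, assumed non-empty, of real lines
tangent to {\em the caustics} $\mathcal Q_{\alpha_1},\dots,\mathcal
Q_{\alpha_g}$. Incidence and tangency are understood projectively.

\smallskip

{\em To reflect} a line at $\mathcal Q_\lambda$ is to take its mirror
image in the hyperplane tangent to $\mathcal Q_\lambda$ at a point of
the line. We regard this as a symmetric relation between lines, and
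include its limit cases. The degenerate quadric $\mathcal Q_{a_i}$ is
the mirror $x_i=0$. The quadric $\mathcal Q_\infty$ is the hyperplane
at infinity, and the reflection at it is the symmetry in the origin.
Finally, the normal vector $n$ of a non-real mirror may satisfy
$n\cdot n=0$. The reflected direction $(n\cdot n)v-2(n\cdot v)n$ then
degenerates to $n$, and the reflected line is the normal at the point
of reflection.

\subsection{Marked Lines}

On the space $\mathbf C^{2g+2}$ with coordinates
$(n,p,y)\in\mathbf C^d\times\mathbf C\times\mathbf C^g$, take the
pencil of quadratic forms
\begin{equation}\label{eq:pencil}
q_\lambda=\sum_i(a_i-\lambda)n_i^2-p^2-\sum_j(\alpha_j-\lambda)y_j^2,
\qquad
q_\infty=\sum_i n_i^2-\sum_j y_j^2.
\end{equation}
The same letters denote the associated bilinear forms. A vector
$\xi=(n,p,0)$ stands for the hyperplane $n\cdot x=p$. This hyperplane
touches a non-degenerate $\mathcal Q_\lambda$ exactly when
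$q_\lambda(\xi)=0$. The point of contact is then
$x_i=(a_i-\lambda)n_i/p$, so it lies on a hyperplane $\xi'$ exactly
when $q_\lambda(\xi,\xi')=0$.

\begin{definition}
A subspace is {\em null} if all forms of the pencil, or equivalently
two of them, vanish on it. {\em A marked line} is a null subspace of
dimension $g$. The set of marked lines is denoted by $\mathcal M$.
\end{definition}

If forgetting $y$ is injective on $L\in\mathcal M$, the resulting
hyperplanes meet in a line, {\em the line of $L$}. A subspace is
called {\em real} if it is invariant under complex conjugation.

\begin{lemma}\label{lem:marking}
Every real marked line has a line, and this line belongs to $\mathcal
A$. Each line of $\mathcal A$ comes from $2^g$ real marked lines, its
{\em markings}. They correspond to the choices of unit normals to the
caustics at the points of contact, and differ by sign changes of the
coordinates $y_j$.
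\end{lemma}

\begin{proof}
Given $\ell\in\mathcal A$, let $\xi_j\supset\ell$ be the hyperplane
touching $\mathcal Q_{\alpha_j}$ at a point of $\ell$, written with a
unit normal. Then $q_{\alpha_j}(\xi_j,\xi_k)=0$ for all $j,k$. For
$j\ne k$, two forms vanish on the pair $(\xi_j,\xi_k)$, hence all do.
Thus
\begin{equation}\label{eq:frame}
q_\lambda(\xi_j,\xi_k)=(\alpha_j-\lambda)\delta_{jk}.
\end{equation}
If $e_j$ is the basis vector of the coordinate $y_j$, this says
precisely that the vectors $\xi_j+e_j$ span a marked line.

Conversely, a real null vector with $y=0$ has $n=0$, and then $p=0$.
So a real marked line has a unique basis of the form $\xi_j+e_j$, and
(\ref{eq:frame}) holds. Therefore the $\xi_j$ have orthonormal normals
and meet in a line $\ell$, and $\xi_j$ touches $\mathcal
Q_{\alpha_j}$ at a point of $\ell$. The line determines $\xi_j$ up to
sign, since $\xi_j$ spans the kernel of $q_{\alpha_j}$ on the space of
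hyperplanes through $\ell$.
\end{proof}

\subsection{Rulings}

For a non-degenerate quadratic form on $\mathbf C^{2g+2}$, the
isotropic subspaces of dimension $g+1$ fall into two families, {\em
the rulings}, and each isotropic subspace of dimension $g$ lies in
exactly one member of each ruling (see \cite[Lecture 22]{Ha}).

\smallskip

The form $q_\lambda$ is degenerate when $\lambda$ is one of $a_i$,
$\alpha_j$, $\infty$. Its kernel is then a coordinate axis $\mathbf
Ce$, which is not null. Every isotropic subspace of dimension $g+1$
contains $e$, because the quotient by the kernel has dimension $2g+1$.
We count all these subspaces as one ruling. It follows that
\begin{equation}\label{eq:max}
\text{\em no null subspace has dimension } g+1.
\end{equation}

Let $\mathcal C$ be the set of pairs $P=(\lambda,\text{ a ruling of
}q_\lambda)$. Let $\tau P$ be the other ruling over the same
$\lambda$, with $\tau P=P$ if $q_\lambda$ is degenerate. A marked line
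$L$ lies in exactly one member $Y_P(L)$ of each ruling $P$; in the
degenerate case $Y_P(L)=L\oplus\mathbf Ce$.

\section{Billiard Law and Group Structure on the Set of Lines}\label{sec:main}

\subsection{Reflections of Marked Lines}

Let $P\in\mathcal C$ lie over $\lambda$, and write
$Y_P(L)=L\oplus\mathbf C\xi$. The forms $q\ne q_\lambda$ of the pencil
have proportional restrictions to $Y_P(L)$, non-zero by
(\ref{eq:max}), and
\begin{equation}\label{eq:split}
q(u+t\xi)=t\,\bigl(2q(u,\xi)+t\,q(\xi)\bigr),\qquad u\in L.
\end{equation}
The first factor defines $L$. The second defines a marked line, which
we call $\sigma_PL$. Every null subspace of $Y_P(L)$ lies in $L$ or in
$\sigma_PL$, and $\sigma_P$ is an involution of $\mathcal M$. If
$q(\xi)\ne0$, then $\sigma_PL$ is the image of $L$ under
\begin{equation}\label{eq:refl}
u\mapsto u-2\,\frac{q(u,\xi)}{q(\xi)}\,\xi.
\end{equation}

\begin{lemma}\label{lem:mirror}
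Let $L$ be a marking of $\ell\in\mathcal A$. The lines of $\sigma_PL$,
for $P$ over $\lambda$, are exactly the reflections of $\ell$ at
$\mathcal Q_\lambda$.
\end{lemma}

\begin{proof}
If $q_\lambda$ is degenerate, take $\xi=e$. Then (\ref{eq:refl})
changes the sign of $n_i$, $p$ or $y_j$. This gives the symmetry in
$x_i=0$, the symmetry in the origin, or the grazing reflection at a
caustic, which leaves $\ell$ in place.

Otherwise, subtract a vector of $L$ from $\xi$ so that $\xi=(n,p,0)$.
The space $L\oplus\mathbf C\xi$ is isotropic for $q_\lambda$ if and
only if $q_\lambda(\xi)=0$ and all $q_\lambda(\xi,\xi_j)=0$, that is,
if and only if $\xi$ touches $\mathcal Q_\lambda$ at a point
$z\in\ell$. Take $q=q_\infty$. For $n\cdot n\ne0$, formula
(\ref{eq:refl}) fixes $y$ and acts on hyperplanes as the orthogonal
symmetry in $\xi$. For $n\cdot n=0$, formula (\ref{eq:split}) shows
that the hyperplanes of $\sigma_PL$ are spanned by $\xi$ and by those
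through $\ell$ that are parallel to $n$. They form a space of
dimension $g$, since by (\ref{eq:frame}) $\xi$ is not a combination of
the $\xi_j$. All of them contain the normal at $z$, which is therefore
the line of $\sigma_PL$.
\end{proof}

\subsection{Connecting Two Lines}

\begin{lemma}\label{lem:descent}
For marked lines $L\ne L'$, there exist $\lambda$ and $h\in
L'\setminus L$ such that $q_\lambda(h,L)=0$. For any such $\lambda$
and $h$, there is $P$ over $\lambda$ with
$$
(L\cap L')+\mathbf Ch\ \subset\ \sigma_PL\ \subset\ L+\mathbf Ch.
$$
\end{lemma}

\begin{proof}
Put $K=L\cap L'$. Each form of the pencil pairs $L'/K$ with $L/K$, and
these spaces have the same positive dimension. The determinant of the
pairing vanishes for some $\lambda\in\mathbf C\cup\{\infty\}$, which
gives $h$. Then $L+\mathbf Ch$ is isotropic for $q_\lambda$, so it
equals $Y_P(L)$ for some $P$. Its null subspace $K+\mathbf Ch$ does
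not lie in $L$, so it lies in $\sigma_PL$.
\end{proof}

Each application of the lemma enlarges the intersection with $L'$.
Hence {\it at most $g$ involutions $\sigma_P$ carry any marked line to
any other}. It remains to choose the steps so that Lemma
\ref{lem:mirror} applies to them.

\begin{theorem}\label{th:reach}
Any two lines of $\mathcal A$ are connected by at most $d-1$
consecutive reflections at quadrics $\mathcal Q_\lambda$,
$\lambda\in\mathbf C\cup\{\infty\}$. The non-real reflections can be
arranged in consecutive pairs at conjugate quadrics, each pair leading
from a real line to a real line.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:descent} to markings $L$, $L'$ of the two lines.
If $\lambda$ is real or infinite, choose $h$ real; then $\sigma_PL$ is
real.

Otherwise, let $L_1=\sigma_PL\subset L+\mathbf Ch$. Since $h$ and
$\bar h$ lie in $L'$, we have $q_{\bar\lambda}(\bar h,L_1)=0$. Also
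$\bar h\notin L_1$, for otherwise $q_\lambda(\bar h,L)=0$ as well, and
$L+\mathbf C\bar h$ would contradict (\ref{eq:max}). So we may take
the next step with $\bar\lambda$ and $\bar h$. The resulting $L_2$
contains $h$ and $\bar h$, and therefore lies in
$$
\mathbf Ch+\mathbf C\bar h+
\{u\in L\mid q_\mu(u,h)=q_\mu(u,\bar h)=0\text{ for all }\mu\}.
$$
This subspace is real and null, so it equals $L_2$ by (\ref{eq:max}).

Repeating, we reach $L'$ in at most $g$ steps. Each step begins or
ends at a real marked line, so it is a billiard reflection by Lemma
\ref{lem:mirror}.
\end{proof}

\subsection{The Billiard Algebra}

\begin{lemma}[Double reflection]\label{lem:drt}
$\sigma_{\tau P}\,\sigma_Q=\sigma_{\tau Q}\,\sigma_P$ for all
$P,Q\in\mathcal C$.
\end{lemma}

\begin{proof}
This is trivial for $Q=P$ and for $Q=\tau P$, so let $P$, $Q$ lie over
$\lambda\ne\mu$, and take $L\in\mathcal M$. By (\ref{eq:max}),
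$Z=Y_P(L)+Y_Q(L)$ has dimension $g+2$. Each of the two forms vanishes
on a hyperplane of $Z$, and so splits into linear factors:
$$
q_\lambda|_Z=ff',\qquad q_\mu|_Z=kk',\qquad
Y_P(L)=\ker f,\quad Y_Q(L)=\ker k.
$$
By (\ref{eq:max}) again, both products are non-zero and they have no
common factor. Thus $\sigma_QL=\{f'=k=0\}$.

We claim that $\ker f'$ belongs to the ruling $\tau P$. This is clear
if $q_\lambda$ is degenerate. Otherwise, the kernel $Z\cap Z^\perp$ of
$q_\lambda|_Z$ has dimension at most $g$, so $f'$ is not proportional
to $f$. Then $\ker f$ and $\ker f'$ meet in dimension $g$, and lie in
different rulings.

Hence $\sigma_{\tau P}\sigma_QL=\{f'=k'=0\}$, which is symmetric in
$P$ and $Q$.
\end{proof}

\begin{theorem}\label{th:marked}
For any $\mathcal O\in\mathcal M$, the set $\mathcal M$ is an Abelian
group with neutral element $\mathcal O$, in which
\begin{equation}\label{eq:law}
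\sigma_PL=\sigma_P\mathcal O-L
\qquad\text{for all }P\in\mathcal C,\ L\in\mathcal M.
\end{equation}
Its translations are the products of an even number of involutions
$\sigma_P$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group of these products. Let $s$ be the involution
over $\alpha_1$, that is, the sign change of $y_1$. Then $\Gamma$ is
generated by the maps $T_P=s\sigma_P$. Lemma \ref{lem:drt} gives
$s\sigma_P=\sigma_{\tau P}s$, and then
$$
T_PT_Q=\sigma_{\tau P}\sigma_Q=T_QT_P,\qquad
sT_Ps=T_{\tau P}=T_P^{-1}.
$$
So $\Gamma$ is Abelian, and $\sigma_P\gamma=\gamma^{-1}\sigma_P$ for
all $\gamma\in\Gamma$.

Next, let $\Pi(t)=\prod_i(t-a_i)\prod_j(t-\alpha_j)$. By Lagrange
interpolation, the sum of $\psi/\Pi'$ over the roots of $\Pi$ is zero
for every polynomial $\psi$ of degree less than $2g$. Hence the
vectors
$$
n_i=\frac{\varphi(a_i)}{\sqrt{\Pi'(a_i)}},\qquad p=0,\qquad
y_j=\frac{\varphi(\alpha_j)}{\sqrt{-\Pi'(\alpha_j)}}
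\qquad(\varphi\in\mathbf C[t],\ \deg\varphi<g)
$$
form a marked line $L_0$. By Lemma \ref{lem:descent}, every marked
line is obtained from $L_0$ by involutions $\sigma_P$. Their number
can be made even, since the sign change of $p$ fixes $L_0$. So
$\Gamma$ is transitive.

An element of $\Gamma$ fixing $\mathcal O$ fixes every
$\gamma\mathcal O$, by commutativity, and so is the identity. Thus
$\gamma\mapsto\gamma\mathcal O$ is a bijection from $\Gamma$ to
$\mathcal M$, and it defines the group structure. Formula
(\ref{eq:law}) is the equality $\sigma_P\gamma\mathcal
O=\gamma^{-1}\sigma_P\mathcal O$.
\end{proof}

We now return to the lines of $\mathbf E^d$. An oriented line is
reflected together with its direction vector.

\begin{theorem}\label{th:lines}
Fix an oriented line $\mathcal O$ of $\mathcal A$. The oriented lines
of $\mathcal A$ form an Abelian group $G$ with neutral element
$\mathcal O$, in which the real reflections at a confocal quadric are
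the translations by a pair of opposite elements.

Some subgroup of $G$ contains exactly one orientation of each line.
Thus $\mathcal A$ is an Abelian group with neutral element $\mathcal
O$, in which real reflections take the form $x\mapsto t\pm x$.
\end{theorem}

\begin{proof}
A marking orients its line, by the unit vector that completes the
normals of $\xi_1,\dots,\xi_g$ to a positive basis. Each sign change
of a coordinate $y_j$ reverses this orientation. So oriented lines are
real marked lines modulo even numbers of such sign changes.

Take a marking of $\mathcal O$ as the neutral element of $\mathcal M$.
Complex conjugation permutes the $\sigma_P$ and fixes this marking, so
it is an automorphism of $\mathcal M$. Hence the real marked lines
form a subgroup. The even sign changes are translations of this
subgroup, and $G$ is the quotient by them.

For real $L$, the mirror belonging to $P$ is real exactly when $P$ is
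fixed by conjugation, a condition independent of $L$. The symmetry $R$
in a real finite mirror has determinant $-1$. So $\sigma_P$ changes
the direction $v$ into $-Rv$, and $T_P$ changes it into $Rv$. Over
$\lambda=\infty$, the map $T_P$ changes $v$ into $-v$. Thus $T_P$ and
$T_{\tau P}=T_P^{-1}$ are the billiard reflections of oriented lines.

By (\ref{eq:law}), reversal of orientation is $x\mapsto r-x$, where
$r=s\mathcal O$. It has no fixed point, so $r$ is a non-zero vector of
the $\mathbf Z/2$-vector space $G/2G$. Choose a homomorphism
$\chi:G\to\mathbf Z/2$ with $\chi(r)=1$. Its kernel contains exactly
one of $x$ and $r-x$. On $\mathcal A=\ker\chi$, the translation by $c$
becomes $x\mapsto c+x$ if $\chi(c)=0$, and $x\mapsto(r-c)-x$
otherwise.
\end{proof}

This completes the proof of the main theorem.

\subsubsection*{Comparison with the Original Operation}

Put $c_P=\sigma_P\mathcal O$. By Lemma \ref{lem:drt} and
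(\ref{eq:law}), the element $\kappa=c_P+c_{\tau P}$ does not depend on
$P$, and it is the sum of every double reflection configuration $L$,
$\sigma_PL$, $\sigma_QL$, $\sigma_{\tau P}\sigma_QL$. In \cite{DR}
this sum is normalized to be zero. That is a condition on $\mathcal
O$, which our theorems do not need. It holds whenever $\mathcal O$ is
fixed by a sign change, for example for $L_0$, or for a line
orthogonal to a coordinate hyperplane.

\smallskip

Suppose $\kappa=0$. For a list $S$ of lines $c_P$, let $E(S)$ be the
last line of the trajectory that \cite{DR} builds from $S$ by
completing double reflection configurations. The fourth line of a
configuration is minus the sum of the other three, so induction gives
$E(S)=(-1)^{|S|+1}\sum S$. Since $c_{\tau P}=-c_P$, we get
$-E(S)=E(\tau S)$ and
$$
E(S)+E(S')=(-1)^{|S|+|S'|+1}E\bigl(\tau^{|S|+1}S,\ \tau^{|S'|+1}S'\bigr).
$$
These are the formulae by which the inverse and the sum are defined in
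\cite{DR}. So that operation is the group law of Theorem
\ref{th:marked}, whichever trajectories are used to compute it.

\begin{remark}\label{rem:bare}
The rule (\ref{eq:law}) cannot in general hold for bare lines, under
any Abelian group structure. It would give an involution of $\mathcal
A$ sending each line to one of its two reflections at a fixed quadric.
Such an involution would split the sides of a closed trajectory into
pairs, which is impossible when their number is odd, as for a billiard
triangle in an ellipse.
\end{remark}

\section{Real Reflections}\label{sec:real}

We now show that complex quadrics cannot be removed from Theorem
\ref{th:reach} in general, although they can in low dimensions.

\subsection{Normal Form and Real Steps}

Take $\lambda_0$ larger than all $a_i$, $\alpha_j$. After a real
rescaling and a renumbering of the coordinates, the forms
$q_\infty+\mu q_{\lambda_0}$ of our pencil become
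\begin{equation}\label{eq:normal}
\hat q_\mu=\sum_{m=1}^{2d}\varepsilon_m(b_m-\mu)u_m^2,\qquad
b_1<\dots<b_{2d}.
\end{equation}
Here the $b_m$ are the numbers $0$, $1/(\lambda_0-a_i)$,
$1/(\lambda_0-\alpha_j)$. The sign $\varepsilon_m$ is $-1$ for the $g$
{\em caustic coordinates} $y_j$, and $+1$ for the others. Conversely,
after a shift of $\mu$, every pencil (\ref{eq:normal}) with $g$
negative signs and $\varepsilon_1=1$ arises in this way.

\smallskip

Two real null subspaces of dimension $g$ are joined by {\em a real
step} if they lie in a real subspace of dimension $g+1$ that is
isotropic for some $\hat q_\mu$, $\mu\in\mathbf R\cup\{\infty\}$. By
Lemma \ref{lem:mirror}, two lines are connected by at most $g$ real
reflections if and only if $g$ real steps join a given marking of the
first to some marking of the second. By compactness of the
Grassmannians, being joined by $g$ real steps passes to limits, even
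when the $b_m$ vary and collide.

\begin{lemma}\label{lem:smooth}
Allow equalities among the $b_m$, provided that equal $b_m$ have equal
$\varepsilon_m$. Then the real null subspaces of dimension $g$ form a
manifold of dimension $g$, and each of them persists under small
changes of the $b_m$.
\end{lemma}

\begin{proof}
Let $\varepsilon$, $B$ be the diagonal matrices with entries
$\varepsilon_m$, $b_m$, and let the columns of $F$ be a basis of such
a subspace $L$. It is enough to show that $F\mapsto(F^t\varepsilon
BF,\,F^t\varepsilon F)$ is a submersion at $F$ onto pairs of symmetric
matrices. If it is not, then $BFS+FS'=0$ for some symmetric $S$, $S'$,
not both zero. Put $N=FSF^t$. Then $BN=-FS'F^t$ is symmetric, so $B$
commutes with $N$, and the image of $N$ is a $B$-invariant subspace of
$L$. No real eigenvector of $B$ is null. Hence $N=0$, and so $S=S'=0$,
a contradiction.
\end{proof}

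\subsection{Dimensions up to Six}

Suppose that (\ref{eq:normal}) has a real marked line. Then both
indices of inertia of a non-degenerate $\hat q_\mu$ are at least $g$.
The positive index is $g+2$ for $\mu<b_1$, and changes by
$-\varepsilon_m$ at $b_m$. Call the $d$ intervals $[b_{2i-1},b_{2i}]$
{\em bands}. Outside the bands there is a sign $\eta(\mu)$ such that
$\eta\hat q_\mu$ has signature $(g,g+2)$. This sign changes across a
band exactly when its two ends have equal $\varepsilon_m$.

\smallskip

Two caustics are {\em of the same type} if no $a_i$ separates their
parameters. No three consecutive $\varepsilon_m$ are equal, so no
three caustics are of the same type.

\begin{proposition}\label{prop:real}
If at most two pairs of caustics are of the same type, in particular
if $d\le6$, then any two lines of $\mathcal A$ are connected by at
most $d-1$ real reflections.
\end{proposition}

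\begin{proof}
Let $L$, $L'$ be markings. By Lemma \ref{lem:descent}, the marked
lines meeting $L$ non-trivially are reached from $L$ in at most $g-1$
steps, so they form an algebraic set of dimension at most $g-1$. By
Lemma \ref{lem:smooth} and a passage to the limit, we may assume that
all markings of the second line meet $L$ trivially.

Fix real bases of $L$ and $L'$, and let $D(\mu)$ be the determinant of
the pairing $\hat q_\mu$ between them. It is a polynomial of degree at
most $g$. For $\mu$ outside the bands, a positive rescaling gives
$\eta\hat q_\mu=|v|^2-|w|^2$, where $v$ consists of the $g$
coordinates with $\eta\varepsilon_m(b_m-\mu)>0$. Then $L$, $L'$ are
graphs $w=Jv$, $w=J'v$ of isometric embeddings. If $V$, $V'$ are the
$v$-parts of the two bases, then
$$
D=\eta^g\det V\,\det V'\,\det(I-J^tJ').
$$
The last factor is positive, because $J^tJ'$ has norm at most $1$ and
a fixed vector of it would give a vector of $L\cap L'$.

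Call a band {\em odd} if $D$ has opposite signs on its two sides, and
{\em even} otherwise. For $\mu<b_1$ and for $\mu>b_{2d}$, the
coordinates $v$ are the same and the signs $\eta$ are opposite. So the
number of odd bands has the parity of $g$, and the number of even
bands is odd.

Changing the sign of a caustic coordinate $u_m$ in $L'$ multiplies
$\sgn\,D$ by $\sgn\bigl(\eta(\mu)(b_m-\mu)\bigr)$. Call a band {\em
free} if neither end belongs to a caustic. One sign change switches
the parity of all free bands. Two sign changes, at ends of different
bands, switch those two bands only.

There are $d$ bands and $d-1$ caustic ends, and at most two bands have
two such ends. So at most three bands are free. By one sign change, if
necessary, we make at most one free band even. By pairs of sign
changes we then make at most one other band even. The number of even
bands is now odd and at most two, so it is one.

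Thus $D$ has $g$ distinct real roots $\mu_i$. The corresponding real
kernel vectors $h_i$ form a basis of $L'$, being eigenvectors with
distinct eigenvalues, and $\hat q_{\mu_i}(h_i,L+L')=0$. Apply Lemma
\ref{lem:descent} with $h_1,\dots,h_g$ in turn, skipping any vector
already contained in the current subspace. This leads from $L$ to $L'$
by real steps.
\end{proof}

\subsection{A Counterexample in Dimension Seven}

The idea is to shrink all bands to points. In the language of
Jacobians, the question is one about totally real divisors, for which
lower bounds of a metric nature are given in \cite{BKP}.

\begin{proposition}\label{prop:counter}
In $\mathbf E^7$ there are two lines, with the same six distinct
non-degenerate caustics from a confocal family, that are not connected
by six or fewer real reflections.
\end{proposition}

\begin{proof}
Identify $\mathbf R^{14}$ with $\mathbf C^7$ by
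$z_j=u_{2j-1}+\mathrm iu_{2j}$, and start from the limiting pencil
$$
\hat q_\mu=\sum_{j=1}^7(-1)^{j+1}(j-\mu)|z_j|^2,
$$
whose caustic coordinates are those of $z_2,z_4,z_6$. It is invariant
under $O(2)^7$. The sixth difference of a polynomial of degree at most
five is zero, so
$$
L=\Bigl\{\,z_j=\tbinom{6}{j-1}^{1/2}\varphi(j)\ \Bigm|\
\varphi\in\mathbf C[t],\ \deg\varphi\le2\,\Bigr\}
$$
is a null subspace of real dimension $6$.

\smallskip

{\em The stabilizer of $L$ lies in the diagonal $O(2)$.} Let
$(\delta_j)$ preserve $L$, and let $c\in\mathbf C$. Taking $\varphi=c$
gives $\delta_jc=\psi(j)$ with $\deg\psi\le2$. Taking $\varphi=ct^2$
shows that $t^2\psi$ agrees at seven points with a polynomial of
degree at most two. So $\psi$ is constant.

\smallskip

{\em A non-trivial real step is given by a reflection in one factor
$O(2)$.} The indices of $\hat q_\mu$ are even and their sum is at most
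$14$, so one of them is at most $6$. A real isotropic subspace of
dimension $7$ therefore contains a vector $\xi\ne0$ of the kernel of
$\hat q_\mu$, which is one of the seven planes. This vector is not
null, and (\ref{eq:split}), (\ref{eq:refl}) apply.

\smallskip

Let $L'=\rho L$, where $\rho_j(z)=e^{\mathrm ij}\bar z$ for $j=5,7$
and $\rho_j(z)=e^{\mathrm ij}z$ otherwise. Suppose that six real steps
join $L$ to $\omega L'$, where $\omega$ changes the signs of some
caustic coordinates. Then, for some diagonal $\delta$, the element
$\gamma=\omega\rho\delta$ is a product of at most six reflections,
each in one factor. The seven components $\gamma_j$ are distinct,
because $j\pm k\notin\pi\mathbf Z$ for $j\ne k$. So at most one of
them is the identity. Moreover, exactly two of
$\gamma_1,\gamma_3,\gamma_5,\gamma_7$ are rotations. A non-trivial
component needs at least one reflection, and a non-trivial rotation
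needs two. Hence $\gamma$ needs at least $(5+2\cdot2)-2=7$
reflections, a contradiction.

\smallskip

Finally, set $b_{2j-1}=j$ and $b_{2j}=j+\theta$ with small $\theta>0$.
This pencil comes from a confocal family in $\mathbf E^7$ with six
distinct non-degenerate caustics. By Lemma \ref{lem:smooth}, it has
real marked lines $L_\theta\to L$ and $L'_\theta\to L'$. If their
lines were connected by at most six real reflections for arbitrarily
small $\theta$, then in the limit six real steps would join $L$ to
some $\omega L'$. We have just excluded this.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The billiard algebra rests on two elementary facts: a pencil of square
matrices has a singular member, and a quadratic form vanishing on a
hyperplane is a product. The first finds the mirrors between two
lines, and the second makes reflections commute. Poncelet's porism in
$\mathbf E^d$ follows at once from Theorem \ref{th:lines}, since a
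translation with a fixed point is the identity. We have not determined
the exact number of real reflections needed for $d\ge7$.

\subsection*{Table of Notations}

\begin{itemize}
\item[$\mathcal A$\quad] the real lines touching the $g=d-1$ caustics
\item[$q_\lambda$, $\hat q_\mu$\quad] the pencil (\ref{eq:pencil}) and
its normal form (\ref{eq:normal})
\item[$\mathcal M$\quad] the marked lines, i.e.\ null subspaces of
dimension $g$
\item[$\mathcal C$, $\tau$\quad] the rulings of the pencil, and the
exchange of two rulings of one form
\item[$Y_P(L)$\quad] the member of the ruling $P$ containing $L$
\item[$\sigma_P$, $T_P$\quad] the involution and the translation of
$\mathcal M$ attached to $P$
\end{itemize}

\end{document}
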